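\documentclass[a4paper,11pt]{article}

\usepackage{amsfonts,amsthm,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{conj}[teo]{Conjecture}

\theoremstyle{remark}
\newtheorem{exa}[teo]{Example}
\newtheorem{rem}[teo]{Remark}

\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\DD{\mathbb{D}}
\def\TT{\mathbb{T}}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\newcommand{\ip}[2]{\left\langle #1 , #2 \right\rangle}

\title{Similarity to partial isometries and a conjecture of Fialkow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 1976 L.A. Fialkow asked which Hilbert space operators are similar to partial isometries. We prove that $T$ is similar to a partial isometry if and only if $T$ is similar to a contraction and some generalized inverse of $T$ is similar to a contraction. The two similarities may be unrelated. For an operator with closed range, the second condition holds automatically unless the operator is regular in the Calkin algebra. This gives an explicit description of the operators of spectral radius less than one that are similar to partial isometries, and it determines exactly for which operators a conjecture of Fialkow holds.
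\end{abstract}

\bigskip

\section{Introduction}

Let $\cB(\cH)$ denote the bounded operators on a separable complex Hilbert space $\cH$. An operator $V\in\cB(\cH)$ is a \textit{partial isometry} if it is isometric on $\ker(V)^\perp$. In the title of \cite{F76}, L.A. Fialkow asked which operators are similar to partial isometries. For operators with spectral radius $r(T)<1$ he proposed the following answer.

\begin{conj}\label{conj}
Let $T\in\cB(\cH)$ have infinite rank, and suppose that $r(T)<1$. Then (i) and (ii) are equivalent:
\begin{itemize}
\item[(i)] $T$ is similar to a partial isometry;
\item[(ii)] $\ran(T)$ is closed and $\dim\ker(T)=\dim\ker(T^*)=\infty$.
\end{itemize}
\end{conj}

Fialkow showed that (i) implies (ii), and that every operator satisfying (ii) is a norm limit of operators satisfying (i). His question was answered for matrices by S.R. Garcia and D. Sherman \cite{GS17}, who record the infinite dimensional case as unresolved. Here we give a criterion valid for all operators, and we find the condition that must replace (ii) in the conjecture.

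The general criterion is proved in Section \ref{general}. Recall that $S$ is a \textit{generalized inverse} of $T$ if $TST=T$ and $STS=S$. Theorem \ref{main} states that
\begin{equation}\label{criterion}
\begin{array}{c} T \text{ is similar to}\\ \text{a partial isometry}\end{array}
\iff
\begin{array}{c} T \text{ and some generalized inverse of } T\\ \text{are each similar to a contraction.}\end{array}
\end{equation}
This can be restated with the reduced minimum modulus $\gamma$. Partial isometries are characterized by the two inequalities $\|V\|\leq 1$ and $\gamma(V)\geq 1$. We show that if each of them holds at some point of a similarity orbit, then both hold at a common point. The condition number of the resulting similarity is at most the product of those of the two given ones.

In Section \ref{explicit} we make the criterion explicit for a large class of operators. Suppose that $T$ has closed range. Let $T^\dagger$ be its Moore--Penrose inverse, and let $P$ and $Q$ be the orthogonal projections onto $\ker(T)$ and $\ker(T^*)$. The relevant condition is
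\begin{equation}\label{noncompact}
Q\,(T^\dagger)^j P \ \text{ is not compact for some } j\geq 0 .
\end{equation}
It holds if and only if $\gamma$ is unbounded on the similarity orbit of $T$ (Proposition \ref{unbounded}). Hence, under (\ref{noncompact}), similarity to a partial isometry is the same as similarity to a contraction. Moreover, (\ref{noncompact}) is necessary for similarity to a partial isometry, unless the essential spectrum of $T$ is the closed unit disc or a subset of the unit circle (Theorem \ref{explicit thm}). In particular, Conjecture \ref{conj} is false as stated, and it becomes true when the two dimension conditions in (ii) are replaced by (\ref{noncompact}). It holds as stated when $0$ is not an interior point of the essential spectrum. For instance, every quasinilpotent operator with closed range is similar to a partial isometry.

Let us place these results among earlier ones. The model for (\ref{criterion}) is the theorem of B. Sz.-Nagy \cite{SN47}: an invertible operator is similar to a unitary exactly when it and its inverse are power bounded. Power boundedness is too weak for partial isometries (Remark \ref{sharp}). By V. Paulsen's theorem \cite{P84}, the right side of (\ref{criterion}) says that $T$ and one of its generalized inverses are completely polynomially bounded. M. Mbekhta \cite{M04} proved that the partial isometries are the contractions having a contractive generalized inverse. This gives (\ref{criterion}) when a \emph{single} similarity turns both operators into contractions, and the point of Theorem \ref{main} is to remove that requirement. The use of generalized inverses in the similarity problem is due to C. Badea and M. Mbekhta \cite{BM05}, who studied in particular the regular operators. It was continued by M. Mbekhta and L. Suciu \cite{MS09, MS10}, who treated several classes of operators and gave a criterion in terms of dilations. Related questions for $m$-partial isometries appear in \cite{ABG26}.

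Our proofs borrow some classical ideas. The iteration in Theorem \ref{main} is an operator analogue of the construction of a least superharmonic majorant. When $T$ is injective it reduces to the familiar limit of $T^{*n}G_0T^n$. The renorming in Proposition \ref{unbounded} is the optimal quadratic cost of a controllable linear system, a standard device in control theory (see, e.g., \cite{Z74}).

\section{A criterion for similarity to a partial isometry}\label{general}

The reduced minimum modulus of $T\in\cB(\cH)$ is
$$
\gamma(T)=\inf\{\|T\xi\| \,:\, \xi\in\ker(T)^\perp,\ \|\xi\|=1\},
$$
with $\gamma(0)=\infty$; see \cite{A85}. If $P$ is the orthogonal projection onto $\ker(T)$, then
\begin{equation}\label{gamma}
\gamma(T)\geq 1 \iff T^*T\geq I-P \iff \dist(\xi,\ker(T))\leq\|T\xi\| \text{ for all } \xi .
\end{equation}
For invertible $X$ we write $\kappa(X)=\|X\|\,\|X^{-1}\|$. The Hilbert norms equivalent to the given one are those of the form $\|X\xi\|$ with $X$ invertible. Passing to such a norm amounts to replacing $T$ by $XTX^{-1}$.

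\begin{lem}\label{renorm}
Let $T,G\in\cB(\cH)$ with $G$ positive and invertible. If
$$
\ker(G-T^*GT)+\ker(T)=\cH,
$$
then $G^{1/2}TG^{-1/2}$ is a partial isometry.
\end{lem}
\begin{proof}
Put $\cM=\ker(G-T^*GT)$, and give $\cH$ the inner product $\ip{G\xi}{\eta}$. For $\xi\in\cM$ and $\eta\in\cH$ we have $\ip{G\xi}{\eta}=\ip{GT\xi}{T\eta}$. Taking $\eta\in\ker(T)$ shows that $\cM$ is orthogonal to $\ker(T)$ in the new inner product. By the hypothesis, it is the whole orthogonal complement. Taking $\eta=\xi$ shows that $T$ is isometric on $\cM$ for the new norm.
\end{proof}

The next lemma produces operators whose kernel is large enough for Lemma \ref{renorm}, while keeping both an upper and a lower bound.

\begin{lem}\label{sandwich}
Let $P$ be the orthogonal projection onto a closed subspace $\cK$. Let $M,B$ be positive operators such that $BP=0$ and $P-B\leq M$. Then there is a positive operator $D$ such that
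$$
P-B\leq D\leq M \qquad\text{and}\qquad \ker(D)+\cK=\cH .
$$
\end{lem}
\begin{proof}
We have $\|P\xi\|^2\leq\|M^{1/2}\xi\|^2+\|B^{1/2}\xi\|^2$ for every $\xi$. As in Douglas' lemma \cite{D66}, the map $(M^{1/2}\xi,B^{1/2}\xi)\mapsto P\xi$ extends to a contraction $(C_1\ \ C_2):\cH\oplus\cH\to\cK$. Thus
\begin{equation}\label{factor}
P=C_1M^{1/2}+C_2B^{1/2}.
\end{equation}
Let $F$ be the orthogonal projection onto $\ker(C_1)^\perp$, and set
$$
D=M^{1/2}FM^{1/2}.
$$
Then $0\leq D\leq M$. Since $C_1=C_1F$, it follows from (\ref{factor}) that
$$
\|P\xi\|^2\leq\|FM^{1/2}\xi\|^2+\|B^{1/2}\xi\|^2,
$$
that is, $P-B\leq D$.

Now consider $E=C_1M^{1/2}$. Its range is contained in $\cK$, and $\ker(E)=\ker(FM^{1/2})=\ker(D)$. Since $B^{1/2}$ vanishes on $\cK$, (\ref{factor}) gives $E\eta=\eta$ for $\eta\in\cK$. So $E$ is an idempotent with range $\cK$ and kernel $\ker(D)$, and these two subspaces add up to $\cH$.
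\end{proof}

We can now answer Fialkow's question.

\begin{teo}\label{main}
For $T\in\cB(\cH)$, the statements below are equivalent:
\begin{itemize}
\item[(i)] $T$ is similar to a partial isometry;
\item[(ii)] $T$ is similar to a contraction, and $T$ has a generalized inverse which is similar to a contraction;
\item[(iii)] there are invertible operators $X,Y$ such that $\|XTX^{-1}\|\leq 1$ and $\gamma(YTY^{-1})\geq 1$.
\end{itemize}
Given $X,Y$ as in (iii), there is an invertible $W$ such that $WTW^{-1}$ is a partial isometry and $\kappa(W)\leq\kappa(X)\kappa(Y)$.
\end{teo}
\begin{proof}
If $T=W^{-1}VW$ with $V$ a partial isometry, then $W^{-1}V^*W$ is a generalized inverse of $T$. So (i) implies (ii).

Suppose that $TST=T$ and $\|YSY^{-1}\|\leq 1$. Put $T_1=YTY^{-1}$ and $S_1=YSY^{-1}$. For every $\xi$ the vector $\xi-S_1T_1\xi$ belongs to $\ker(T_1)$, whence
$$
\dist(\xi,\ker(T_1))\leq\|S_1T_1\xi\|\leq\|T_1\xi\|.
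$$
By (\ref{gamma}), (ii) implies (iii).

Assume (iii), and write $A=YTY^{-1}$. Let $P$ be the orthogonal projection onto $\cK=\ker(A)$, so that $A^*A\geq I-P$. Put $Z=XY^{-1}$ and $G_0=\|Z^{-1}\|^2Z^*Z$. Then $G_0\geq I$. Also $A^*G_0A\leq G_0$, because $ZAZ^{-1}$ is a contraction. We obtain (i) in three steps.

\smallskip

Step 1. We construct a decreasing sequence $(G_n)$ satisfying
\begin{equation}\label{induction}
G_n\geq I, \qquad A^*G_nA\leq G_n .
\end{equation}
Suppose that $G_n$ has these properties, and set
$$
M_n=G_n-A^*G_nA, \qquad B_n=A^*G_nA-(I-P).
$$
Then $M_n\geq 0$, $B_n\geq A^*A-(I-P)\geq 0$ and $B_nP=0$. Moreover,
$$
P-B_n=I-A^*G_nA\leq M_n .
$$
Lemma \ref{sandwich} gives a positive operator $D_n$ such that
\begin{equation}\label{Dn}
I-A^*G_nA\leq D_n\leq G_n-A^*G_nA, \qquad \ker(D_n)+\cK=\cH .
\end{equation}
Define $G_{n+1}=A^*G_nA+D_n$. The inequalities in (\ref{Dn}) say that $I\leq G_{n+1}\leq G_n$. Hence
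$$
A^*G_{n+1}A\leq A^*G_nA\leq G_{n+1},
$$
and (\ref{induction}) holds for $n+1$.

\smallskip

Step 2. The sequence $(G_n)$ converges strongly to an operator $G$ with $I\leq G\leq G_0$. Therefore $D_n=G_{n+1}-A^*G_nA$ converges strongly to $D:=G-A^*GA$. We claim that $\ker(D)+\cK=\cH$.

Fix $\xi\in\cH$. By (\ref{Dn}) there are vectors $\eta_n\in\cK$ with $D_n\eta_n=D_n\xi$. Since $A\eta_n=0$, the bounds in (\ref{Dn}) yield
$$
\|\eta_n\|^2\leq\ip{D_n\eta_n}{\eta_n}=\ip{D_n\xi}{\xi}\leq\ip{G_0\xi}{\xi}.
$$
So a subsequence $(\eta_{n_k})$ converges weakly to some $\eta\in\cK$. For each $\zeta\in\cH$ we have $D_{n_k}\zeta\to D\zeta$ in norm, and thus
$$
\ip{\xi-\eta}{D\zeta}=\lim_k\ip{\xi-\eta_{n_k}}{D_{n_k}\zeta}=0 .
$$
Hence $\xi-\eta\in\ker(D)$, which proves the claim.

\smallskip

Step 3. Put $W=G^{1/2}Y$. By Step 2 and Lemma \ref{renorm}, the operator $WTW^{-1}=G^{1/2}AG^{-1/2}$ is a partial isometry. From $I\leq G\leq G_0$ we get
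$$
Y^*Y\leq W^*W\leq\|YX^{-1}\|^2X^*X .
$$
Consequently $\|W^{-1}\|\leq\|Y^{-1}\|$ and $\|W\|\leq\|Y\|\,\kappa(X)$, which gives the bound for $\kappa(W)$.
\end{proof}

The criterion takes another form when $\ker(T)$ or $\ker(T^*)$ is finite dimensional. After passing to the adjoint if necessary, we may assume that $\ker(T)$ has the smaller dimension.

\begin{cor}\label{finite}
Suppose that $d=\dim\ker(T)$ is finite and $d\leq\dim\ker(T^*)$. Then $T$ is similar to a partial isometry if and only if $T$ is similar to a contraction and $T+F$ is similar to an isometry for some operator $F$ of rank at most $d$.
\end{cor}
\begin{proof}
All the conditions are invariant under similarity. If $T$ is a partial isometry, let $F$ vanish on $\ker(T)^\perp$ and map $\ker(T)$ isometrically into $\ker(T^*)$. Then $T+F$ is an isometry.

For the converse we may suppose that $T+F$ is an isometry. Then $T$ is isometric on $\ker(F)$, so $\ker(F)\cap\ker(T)=\{0\}$. As $\ker(F)$ has codimension at most $d$, we get $\cH=\ker(F)+\ker(T)$. If $\xi=\zeta+\eta$ with $\zeta\in\ker(F)$ and $\eta\in\ker(T)$, then $\dist(\xi,\ker(T))\leq\|\zeta\|=\|T\xi\|$. Thus $\gamma(T)\geq 1$, and Theorem \ref{main} applies.
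\end{proof}

\begin{rem}
The theorem of \cite{GS17} says that a matrix $T$ is similar to a partial isometry if and only if it is similar to a contraction and $\dim\ker(T-\lambda)\leq d:=\dim\ker(T)$ for $|\lambda|<1$. It follows quickly from Corollary \ref{finite}. A matrix with these two properties is similar to the direct sum of a unitary and at most $d$ companion matrices, and a companion matrix differs from a cyclic permutation matrix in one column. In the other direction, $T-\lambda$ differs from the invertible matrix $T+F-\lambda$ by a matrix of rank at most $d$.
\end{rem}

\begin{rem}\label{sharp}
Let $A$ have a generalized inverse $R$, and consider
$$
T=\begin{pmatrix} A&0\\0&0\end{pmatrix}, \qquad S=\begin{pmatrix} R&-R\\R&-R\end{pmatrix}.
$$
Then $S$ is a generalized inverse of $T$ and $S^2=0$, so $S$ is similar to a contraction.

For the scalar $A=1/2$, both $T$ and $S$ are similar to contractions, but not simultaneously. Indeed, if both were contractions for some inner product, then $ST$ and $TS$ would be orthogonal projections and $T$ a partial isometry. This would force $S=T^*$, although $r(S)\neq r(T)$. So the generalized inverse in (ii) has to be changed in the course of the proof.

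Next take for $A$ Foguel's power bounded operator \cite{Fo64}, or Pisier's polynomially bounded operator \cite{Pi97}. Neither is similar to a contraction. Both have the form $\left(\begin{smallmatrix} U^*&*\\0&U\end{smallmatrix}\right)$ with $U$ an isometry, so they have closed range and hence a generalized inverse. Thus the hypothesis on $T$ in (ii) cannot be weakened to power boundedness, nor to polynomial boundedness. We do not know whether the hypothesis on the generalized inverse alone can be weakened in this way.
\end{rem}

\section{Regularity in the Calkin algebra and Fialkow's conjecture}\label{explicit}

From now on $\cH$ is infinite dimensional. We begin with an operator for which Conjecture \ref{conj} fails.

\begin{exa}\label{ex}
Let $U$ be a unilateral shift of infinite multiplicity, and $T=\frac12(U\oplus U^*)$. Then $r(T)=1/2$, and $T$ satisfies condition (ii) of the conjecture. Also,
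$$
\{0\}\neq\ker(T)\subseteq\bigcap_{n\geq1}\ran(T^n).
$$
Suppose that $T$ is similar to a partial isometry $V$, and put $\cM=\bigcap_n\ran(V^n)$. Then $\{0\}\neq\ker(V)\subseteq\cM$. If $\xi=V^{n+1}\zeta$, then $V^*\xi\in V^n\zeta+\ker(V)\subseteq\ran(V^n)$. Hence $V^*\cM\subseteq\cM$. Since $VV^*$ is the identity on $\cM$, we get $\xi=V^nV^{*n}\xi$ for all $\xi\in\cM$ and all $n$. This gives $r(V)=1$, a contradiction.
\end{exa}

An operator with closed range whose kernel lies in the ranges of all its powers is called \textit{regular}. The example can also be read off from the description of regular partial isometries in \cite{BM05}. We will show that, once taken modulo compact operators, regularity is the only obstruction to the conjecture.

Let $\pi:\cB(\cH)\to\cC$ be the quotient map onto the Calkin algebra, and let $\sigma_e(T)$ be the spectrum of $\pi(T)$. We write $\DD$ for the open unit disc and $\TT$ for the unit circle. Let $T$ have closed range, and let $P,Q$ be the orthogonal projections onto $\ker(T)$ and $\ker(T^*)$. The Moore--Penrose inverse $S=T^\dagger$ satisfies
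\begin{equation}\label{MP}
ST=I-P,\quad TS=I-Q,\quad TP=QT=0,\quad \|S\|=1/\gamma(T).
\end{equation}
We denote by $t,s,p,q$ the images of $T,S,P,Q$ in $\cC$. We call $T$ \textit{Calkin regular} if $qs^jp=0$ for all $j\geq0$, that is, if (\ref{noncompact}) fails. This property is unchanged when $T$ is multiplied by a nonzero scalar.

\begin{lem}\label{invariant}
An operator $T$ with closed range is Calkin regular if and only if
\begin{equation}\label{annihilator}
\{x\in\cC \,:\, tx=0\}\subseteq t^n\cC \quad\text{for all } n\geq 1 .
\end{equation}
In particular, Calkin regularity is invariant under similarity.
\end{lem}
\begin{proof}
By (\ref{MP}), the set on the left of (\ref{annihilator}) is $p\,\cC$. Also, by induction,
$$
t^ns^n=1-\sum_{i=0}^{n-1}t^iqs^i, \qquad s^nt^n=1-\sum_{i=0}^{n-1}s^ipt^i .
$$
If $T$ is Calkin regular, the first identity gives $p=t^ns^np$, and (\ref{annihilator}) follows.

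Conversely, assume (\ref{annihilator}). Let $j\geq0$, and suppose that $qs^ip=0$ for $0\leq i<j$. Write $p=t^{j+1}z$ with $z\in\cC$. The second identity gives
$$
qs^jp=q(s^jt^j)tz=qtz-\sum_{i=0}^{j-1}qs^ip\,t^{i+1}z=0 .
$$
So $T$ is Calkin regular. Finally, both (\ref{annihilator}) and closedness of the range are preserved by similarities.
\end{proof}

\begin{lem}\label{spectrum}
If $T$ is Calkin regular and $\gamma(T)\geq1$, then either $\DD\subseteq\sigma_e(T)$ or $\DD\cap\sigma_e(T)=\emptyset$.
\end{lem}
\begin{proof}
Let $\lambda\in\DD$. Since $\|s\|\leq1$, we can define $x=(1-\lambda s)^{-1}p$ and $y=q(1-\lambda s)^{-1}$. Using (\ref{MP}) and $qs^jp=0$, we find
$$
tx=\sum_{j\geq1}\lambda^j(1-q)s^{j-1}p=\lambda x, \qquad
yt=\sum_{j\geq1}\lambda^jqs^{j-1}(1-p)=\lambda y .
$$
If $p\neq0$ or $q\neq0$, then $x\neq 0$ or $y\neq0$, and so $\DD\subseteq\sigma_e(T)$. If $p=q=0$, then $t$ has the inverse $s$ of norm at most one, and so $\DD\cap\sigma_e(T)=\emptyset$.
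\end{proof}

\begin{pro}\label{unbounded}
An operator $T$ with closed range fails to be Calkin regular if and only if
$$
\sup\{\gamma(YTY^{-1}) \,:\, Y \text{ invertible}\}=\infty .
$$
\end{pro}
\begin{proof}
Let $T$ be Calkin regular and $c>\|T\|$. The essential spectrum of $c^{-1}YTY^{-1}$ is a nonempty compact subset of $\DD$. By Lemmas \ref{invariant} and \ref{spectrum}, $\gamma(YTY^{-1})<c$ for every invertible $Y$.

Now suppose that $T$ is not Calkin regular. It suffices to find $Y$ with $\gamma(YTY^{-1})\geq1$, because this can then be applied to $T/c$ for every $c>0$. Let $m\geq0$ be the least integer such that $QS^mP$ is not compact.

\smallskip

Step 1. We find $R\in\cB(\cH)$ such that
\begin{equation}\label{control}
TRT=T, \qquad R^{m+1}(\ker(T))=\cH .
\end{equation}
For some $\varepsilon>0$, the spectral subspace of $|QS^mP|$ for $[\varepsilon,\infty)$ is infinite dimensional. It is contained in $\ran(P)=\ker(T)$. Let $B$ be an isometry of $\cH$ onto this subspace. Then $QS^mB$ is bounded below, so it has a left inverse $L\in\cB(\cH)$. Put $C=LQ$. Then
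\begin{equation}\label{BC}
TB=0,\qquad CT=0,\qquad CS^mB=I,
\end{equation}
and $CS^jB=LQS^jPB$ is compact for $0\leq j<m$.

Let $U$ be a unilateral shift on $\cH$, and set $B_n=BU^n$, $C_n=U^{*n}C$. These operators also satisfy (\ref{BC}). Since $U^{*n}\to0$ strongly, compactness gives
\begin{equation}\label{small}
\|C_nS^jB_n\|\to0 \qquad (0\leq j<m).
\end{equation}
Define
$$
R_n=S+(I-S^{m+1}B_n)C_n .
$$
The sequence $(R_n)$ is bounded, and $TR_nT=T$ because $C_nT=0$. For every $j\geq0$,
\begin{equation}\label{onestep}
R_nS^jB_n=S^{j+1}B_n+(I-S^{m+1}B_n)\,C_nS^jB_n .
\end{equation}
From (\ref{small}) and (\ref{onestep}), induction on $j$ shows that $\|R_n^jB_n-S^jB_n\|\to0$ for $0\leq j\leq m$. For $j=m$, the right side of (\ref{onestep}) equals $I$. Hence $\|R_n^{m+1}B_n-I\|\to0$. Choose $n$ such that $R_n^{m+1}B_n$ is invertible. As $\ran(B_n)\subseteq\ker(T)$, the operator $R=R_n$ satisfies (\ref{control}).

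\smallskip

Step 2. Consider the following closed subspace of $\ell^2(\cH)$:
$$
\cL=\{(\xi_k)_{k\geq0}\in\ell^2(\cH) \,:\, \xi_{k+1}-R\xi_k\in\ker(T) \text{ for all } k\geq 0\}.
$$
The bounded map $\Phi:\cL\to\cH$, $\Phi((\xi_k))=\xi_0$, is onto. Indeed, given $\xi\in\cH$, use (\ref{control}) to choose $\eta\in\ker(T)$ with $R^{m+1}\eta=-R^{m+2}\xi$. Put $\xi_0=\xi$, and $\xi_k=R^{k-1}(R\xi+\eta)$ for $k\geq1$. This sequence vanishes for $k\geq m+2$, and it belongs to $\cL$.

By the open mapping theorem, $\Phi$ restricts to an isomorphism of $\cL\ominus\ker(\Phi)$ onto $\cH$. Therefore
$$
|\xi|=\min\{\|x\| \,:\, x\in\cL,\ \Phi(x)=\xi\}
$$
is an equivalent Hilbert norm on $\cH$. Write $|\xi|=\|Y\xi\|$ with $Y$ invertible.

Fix $\xi\in\cH$, and let $(\xi_k)\in\cL$ be the sequence of least norm with $\xi_0=T\xi$. Since $TRT=T$,
$$
\xi_1\in RT\xi+\ker(T)=\xi+\ker(T).
$$
The shifted sequence $(\xi_{k+1})_{k\geq0}$ also belongs to $\cL$, so
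$$
|\xi_1|^2\leq\sum_{k\geq1}\|\xi_k\|^2\leq|T\xi|^2 .
$$
Thus the distance from $\xi$ to $\ker(T)$ in the new norm is at most $|T\xi|$. By (\ref{gamma}), $\gamma(YTY^{-1})\geq1$.
\end{proof}

Together with Theorem \ref{main}, this yields a criterion in which no generalized inverse has to be chosen.

\begin{teo}\label{explicit thm}
Let $T\in\cB(\cH)$, and consider the conditions:
\begin{itemize}
\item[(i)] $T$ is similar to a partial isometry;
\item[(ii)] $T$ is similar to a contraction, $\ran(T)$ is closed, and $Q(T^\dagger)^jP$ is not compact for some $j\geq0$.
\end{itemize}
Then (ii) always implies (i). If $\sigma_e(T)\neq\overline{\DD}$ and $\sigma_e(T)\not\subseteq\TT$, then (i) and (ii) are equivalent.
\end{teo}
\begin{proof}
If (ii) holds, Proposition \ref{unbounded} gives an invertible $Y$ with $\gamma(YTY^{-1})\geq1$. Then (i) follows from Theorem \ref{main}.

Suppose that $T$ is similar to a partial isometry $V$. Then $T$ is similar to a contraction and has closed range. If (ii) fails, then $T$ is Calkin regular, and so is $V$ by Lemma \ref{invariant}. The set $\sigma_e(T)=\sigma_e(V)$ is a closed subset of $\overline{\DD}$. By Lemma \ref{spectrum}, it either equals $\overline{\DD}$ or is contained in $\TT$.
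\end{proof}

We arrive at the corrected form of Conjecture \ref{conj}.

\begin{cor}\label{corrected}
An operator $T$ with $r(T)<1$ is similar to a partial isometry if and only if $\ran(T)$ is closed and $Q(T^\dagger)^jP$ is not compact for some $j\geq0$.
\end{cor}
\begin{proof}
By Rota's theorem \cite{R60}, every operator of spectral radius less than one is similar to a contraction. Also, $\sigma_e(T)$ is a nonempty subset of $\DD$. Now apply Theorem \ref{explicit thm}.
\end{proof}

\begin{cor}\label{boundary}
Let $T$ have closed range and be similar to a contraction. If $0$ is a boundary point of $\sigma_e(T)$, then $T$ is similar to a partial isometry. In particular, Conjecture \ref{conj} holds when $0$ is not an interior point of $\sigma_e(T)$, and every quasinilpotent operator with closed range is similar to a partial isometry.
\end{cor}
\begin{proof}
We may assume $T\neq0$. Lemma \ref{spectrum}, applied to $T/\gamma(T)$, shows that $T$ is not Calkin regular. The first assertion then follows from Theorem \ref{explicit thm}.

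Condition (ii) of the conjecture implies $0\in\sigma_e(T)$, and a quasinilpotent operator has $\sigma_e(T)=\{0\}$. In both cases $T$ is similar to a contraction by Rota's theorem, so the first assertion applies. The other implication of the conjecture was proved in \cite{F76}.
\end{proof}

\begin{rem}
Regularity in $\cB(\cH)$ does not account for all the failures of the conjecture. Let $J_n$ be the nilpotent Jordan block of size $n$, and $T=\frac12\bigoplus_{n\geq1}J_n$. Then $T$ satisfies condition (ii) of the conjecture, it is not regular, and each of its summands is similar to a partial isometry. However, only the block of size $j+1$ contributes to $Q(T^\dagger)^jP$, which therefore has rank one. By Corollary \ref{corrected}, $T$ is not similar to a partial isometry.
\end{rem}

\begin{rem}
In the two cases excluded from the equivalence in Theorem \ref{explicit thm}, the criterion of Theorem \ref{main} still applies. There the answer is not determined by $\pi(T)$, even for contractions with closed range.

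For $\sigma_e(T)\subseteq\TT$, compare $I\oplus1$ and $I\oplus\frac12$ on $\cH\oplus\mathbb{C}$. The latter is not similar to a partial isometry, since invertible partial isometries are unitary.

For $\sigma_e(T)=\overline{\DD}$, take $U$ as in Example \ref{ex}, and compare the partial isometry $U\oplus U^*\oplus1$ with $T=U\oplus U^*\oplus\frac12$. Here $Q(T^\dagger)^jP=0$ for all $j$. The proof of Lemma \ref{invariant}, carried out in $\cB(\cH)$, shows that this property is invariant under similarity. Suppose that a partial isometry $V$ has it, and let $P,Q$ now refer to $V$. If $V\xi=\frac12\xi$ and $V^*\eta=\frac12\eta$, then $\xi=(I-\frac12V^*)^{-1}P\xi$ and $\eta=(I-\frac12V)^{-1}Q\eta$. Hence
$$
\ip{\xi}{\eta}=\ip{Q(I-\tfrac12V^*)^{-2}P\xi}{\eta}=0 .
$$
So $\ker(V-\frac12)$ lies in the closure of $\ran(V-\frac12)$. This inclusion fails for $T$, and therefore $T$ is not similar to a partial isometry.
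\end{rem}

\end{document}
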